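\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,esint}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\A}{\mathcal A}
\newcommand{\T}{\mathcal T}
\newcommand{\K}{\mathcal K}
\newcommand{\LL}{\mathcal L}
\newcommand{\osc}{\operatorname*{osc}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[Optimal convergence rates for tug-of-war with noise]{Optimal convergence rates for tug-of-war games with noise and varying probabilities}
\author{Claude}
\date{Autonomous unpublished manuscript}

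\begin{abstract}
We determine the order of convergence of value functions of tug-of-war with noise as the step size $\eps$ tends to zero. For the time-dependent game with Lipschitz probabilities and Lipschitz payoff, the distance to the solution of the normalized $p(x,t)$-parabolic equation is $O(\eps^\sigma)$ for every $\sigma<1$, and this fails for $\sigma=1$. For the stationary game with smooth data, the distance to the $p$-harmonic limit is $O(\eps)$, which is also optimal. The results hold in every dimension, and nothing is assumed about the critical points of the limit.
\end{abstract}
\maketitle

\section{Introduction}

The subject of this paper is the speed at which value functions of tug-of-war games with noise approach their continuum limit. We begin with the time-dependent game whose probabilities vary in space and time, the $p(x,t)$-game of Parviainen and Ruosteenoja \cite{PR}, and then turn to the classical stationary game.

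The value $u_\eps$ of the $p(x,t)$-game with payoff $F$ solves the dynamic programming principle (DPP)
\begin{equation}\label{dpp}
\begin{split}
u_\eps(x,t)={}&\frac{\alpha(x,t)}2\Big(\sup_{B_\eps(x)}u_\eps(\cdot,t-\tfrac{\eps^2}2)+\inf_{B_\eps(x)}u_\eps(\cdot,t-\tfrac{\eps^2}2)\Big)\\
&+\beta(x,t)\fint_{B_\eps(x)}u_\eps(y,t-\tfrac{\eps^2}2)\,dy .
\end{split}
\end{equation}
When $p$ is Lipschitz continuous, $u_\eps$ converges to the viscosity solution $u$ of
\begin{equation}\label{pde}
(n+p(x,t))u_t=\Delta u+(p(x,t)-2)\Delta_\infty^Nu
\end{equation}
with boundary values $F$. Our first main result, Theorem \ref{thm:par}, states that
\[
\sup|u_\eps-u|\le C_\sigma\,\omega(\eps^\sigma)\qquad\text{for every }\sigma<1,
\]
where $\omega$ is the modulus of continuity of $F$. The estimate is false for $\sigma=1$. Moreover, critical points of $u$ can cause an error of order $\eps$ even when $u$ is a polynomial and $F=u$.

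The same estimate holds for the stationary game with constant $p$, and there we can say more. If $u\in C^{1,\gamma}(\R^n)$ is $p$-harmonic in $\Om$, then by our second main result, Theorem \ref{thm:ell},
\[
\sup_\Om|u_\eps-u|\le\sup_{\Gamma_\eps}|F-u|+C\eps^{1+\nu}
\]
for some $\nu>0$, where $\Gamma_\eps$ is the boundary strip of width $\eps$. For smooth $\Om$ and $F$ this gives the optimal rate $O(\eps)$.

The difficulty lies at the critical points. The DPP approximates the equation only where $|Du|$ is large compared with $\eps|D^2u|$. At a critical point $u$ need not be twice differentiable, and even the pointwise asymptotic mean value formula may fail, as shown by Arroyo, Calder and Parviainen \cite{ACP}. Our proof uses no information on the size or the structure of the critical set.

The idea is that a sup-convolution of $u$ with radius $\delta$ is a strict subsolution wherever $u$ bends, with a surplus of order $\delta|D^2u|^2/|Du|$. Suppose that $u$ is close to a nonconstant affine function up to the scale $r$ and no further. Then the consistency error is of order $\eps|Du|/r^2$, while somewhere nearby the surplus is of order $\delta|Du|/r^2$. These have the same scaling, so a radius slightly larger than $\eps$ should work for all $r$ at once. The surplus may vanish at the point where it is needed. We transport it there by letting the radius vary, according to a weight built from all the cylinders, of all sizes, in which $u$ bends.

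Tug-of-war was connected to the infinity Laplacian by Peres, Schramm, Sheffield and Wilson \cite{PSSW}, and to the $p$-Laplacian by Peres and Sheffield \cite{PS}. For constant $p$, the versions studied here are due to Manfredi, Parviainen and Rossi \cite{MPR10,MPR12}. The rate $O(\eps)$ was obtained in \cite[Theorem 2.4]{PS} under the assumption that $u$ is $p$-harmonic in a neighborhood of $\overline\Om$ and that $Du$ never vanishes, see also \cite[Section 4]{MPR12}. Without this assumption, the convergence proofs in \cite{PS,MPR10,MPR12,PR,dTMP,dTRR} are qualitative, and we know of no earlier rate for these games. Kurkinen and Liu \cite{KL} quantify the stability of the normalized $p$-parabolic equation under perturbations of the differential operator.

Several ideas that we use come from elsewhere. Armstrong and Smart \cite{AS} observed that the maximum of an infinity harmonic function over $\eps$-balls is an exact subsolution of the DPP without noise. Theorem \ref{thm:comp} is a substitute for this fact when $p$ is finite. Caffarelli and Souganidis \cite{CS} combined sup-convolutions with regularity theory to get a rate, with a small exponent, for uniformly elliptic equations $G(D^2u)=f$. Sup-convolutions with variable radius go back to Caffarelli \cite{Ca}, and the regularity of flat solutions to Savin \cite{Sa} and Wang \cite{Wa}.

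Section \ref{sec:prel} contains the notation and the consistency of the DPP. In Section \ref{sec:flat} we show that, at a suitable scale, a solution either is flat or bends by a definite amount. The core of the paper is the approximate comparison principle of Section \ref{sec:comp}. The rates are derived in Sections \ref{sec:par} and \ref{sec:ell}, and their optimality is shown in Section \ref{sec:opt}. Two comparison functions are computed in the Appendix.

\section{Preliminaries}\label{sec:prel}

Let $n\ge2$, and let $\Om\subset\R^n$ be a bounded domain satisfying the exterior sphere condition with a uniform radius $r_\Om$. We write $\Om_T=\Om\times(0,T]$ and $\Gamma_\eps=\{x\notin\Om:\dist(x,\Om)\le\eps\}$. Points of $\R^{n+1}$ are denoted by $X=(x,t)$, $Y=(y,s)$ and $Z=(z,t_Z)$. We set $\|X\|=\max\{|x|,|t|^{1/2}\}$ and use the backward and forward cylinders
\[
Q_r(X)=B_r(x)\times(t-r^2,t],\qquad K_r(X)=B_r(x)\times(t,t+r^2).
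\]
The distances to the boundary and to the parabolic boundary are $d(x)=\dist(x,\partial\Om)$ and $d(X)=\min\{d(x),\sqrt t\}$. For symmetric matrices, $A:M=\tr(AM)$ and $|M|^2=M:M$.

Let $p:\overline{\Om_T}\to[2,\infty)$ be Lipschitz continuous with constant $L$, and put
\[
\alpha=\frac{p-2}{p+n},\qquad\beta=\frac{n+2}{p+n},\qquad
a(X,\xi)=\frac{\beta(X)}{n+2}I+\alpha(X)\frac{\xi\otimes\xi}{|\xi|^2}.
\]
Then \eqref{pde} reads $u_t=a(X,Du):D^2u$, and $\lambda I\le a\le I$ with $\lambda=(n+\max p)^{-1}$. We call $n,\Om,T,\max p$ and $L$ \emph{the data}.

In one round of the game, a token at $(x,t)\in\Om_T$ moves to a point of $B_\eps(x)\times\{t-\eps^2/2\}$. With probability $\beta(x,t)$ this point is uniformly random. Otherwise it is chosen by the winner of a fair coin toss. When the token leaves $\Om_T$, Player II pays Player I the value of $F$ at its position. We need only the fact that the value function is the unique solution of \eqref{dpp} in $\Om_T$ that equals $F$ outside, see \cite[Section 2]{PR}. With
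\[
\A_\eps f(x)=\frac\alpha2\Big(\sup_{B_\eps(x)}f+\inf_{B_\eps(x)}f\Big)+\beta\fint_{B_\eps(x)}f,\qquad
\T_\eps f(X)=\A_\eps\big[f(\cdot,t-\tfrac{\eps^2}2)\big](x),
\]
where $\alpha$ and $\beta$ are evaluated at $X$, the DPP is $u_\eps=\T_\eps u_\eps$. In the \emph{stationary game} $p$ is constant, and the value is the unique bounded solution of $u_\eps=\A_\eps u_\eps$ in $\Om$ with $u_\eps=F$ in $\Gamma_\eps$. Both DPPs satisfy the comparison principle. For the first this follows by induction in time, and for the second see \cite{MPR12,LPS}.

If $x+v$ is an almost maximizing point of $f$ in $B_\eps(x)$, we may estimate the infimum by $f(x-v)$. This gives
\begin{equation}\label{Aplus}
\A_\eps f(x)\le\A^+_\eps f(x):=\alpha\sup_{|v|<\eps}\frac{f(x+v)+f(x-v)}2+\beta\fint_{B_\eps(x)}f .
\end{equation}
The operator $\A_\eps^+$ is sublinear and preserves affine functions. Since $\A_\eps(-f)=-\A_\eps f$, there is a corresponding lower bound.

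By a \emph{solution} we mean a continuous viscosity solution of \eqref{pde}. If the gradient of a test function vanishes, the viscosity inequality is required with $a(X,\xi)$ for some $\xi\ne0$. As usual, the inequality also holds when the test function touches only in a backward cylinder. For continuous $F$ the Dirichlet problem has a solution in $C(\overline{\Om_T})$, and the comparison principle holds \cite[Sections 5 and 6]{PR}. Besides Schauder theory we use two regularity results.
\begin{enumerate}
\item[(R1)] A solution minus an affine function of $x$ satisfies the parabolic Pucci inequalities with constants $\lambda$ and $1$. Hence it satisfies the Krylov--Safonov H\"older estimate and the strong maximum principle, see \cite{IS}.
\item[(R2)] If $p\in(1,\infty)$ is constant, then for some $\gamma_0>0$ every solution has a locally H\"older continuous spatial gradient and is locally $C^{(1+\gamma_0)/2}$ in time. This is the theorem of Jin and Silvestre \cite{JS}.
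\end{enumerate}

Next we isolate what the interior argument needs from the DPP. We write $\phi\in C^{2,\gamma}(Q)$ if $D^2\phi$ and $\phi_t$ are $\gamma$-H\"older continuous in $Q$ with respect to $\|\cdot\|$, and denote the sum of their seminorms by $[\phi]_{2,\gamma}$.

\begin{definition}\label{def:super}
A bounded lower semicontinuous function $w$ is an \emph{$\eps$-supersolution}, with constant $C_0$, if the following holds. Let $d(Y)>2\eps$, $\gamma\in(0,1)$ and $\phi\in C^{2,\gamma}(Q_{2\eps}(Y))$, and let $w-\phi$ attain its minimum over $Q_{2\eps}(Y)$ at $Y$. Then
\begin{equation}\label{cons0}
\sup_{Q_\eps(Y)}\phi_t\ge-C_0\sup_{Q_\eps(Y)}|D^2\phi|,
\end{equation}
and if $D\phi(Y)\neq0$, then at $Y$
\begin{equation}\label{cons1}
a(Y,D\phi):D^2\phi-\phi_t\le C_0\Big(\eps^\gamma[\phi]_{2,\gamma}+\eps\frac{|D^2\phi|^2}{|D\phi|}\Big).
\end{equation}
\end{definition}

\begin{lemma}\label{lem:cons}
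The lower semicontinuous envelope $w$ of $u_\eps$ in $\Om_T$ is an $\eps$-supersolution with an absolute constant $C_0$.
\end{lemma}

\begin{proof}
We may assume $w(Y)=\phi(Y)$. Take $Y_j\to Y$ with $u_\eps(Y_j)\to w(Y)$. Since $u_\eps\ge\phi$ in $Q_{2\eps}(Y)$, we have $u_\eps(Y_j)\ge\T_\eps\phi(Y_j)$ for large $j$. Thus
\begin{equation}\label{testdpp}
\phi(Y)\ge\T_\eps\phi(Y).
\end{equation}
Together with \eqref{Aplus}, applied to $-\phi$, this gives \eqref{cons0}.

For \eqref{cons1}, let $\xi=D\phi(Y)$, $M=D^2\phi(Y)$ and $q(v)=\xi\cdot v+\frac12Mv\cdot v$. For $|v|\le\eps$,
\[
\big|\phi(y+v,s-\tfrac{\eps^2}2)-\phi(Y)+\tfrac{\eps^2}2\phi_t(Y)-q(v)\big|\le\eps^{2+\gamma}[\phi]_{2,\gamma}.
\]
Let $v$ minimize $q$ over $\overline B_\eps$, and let $v_0=-\eps\xi/|\xi|$. As in \cite[Lemma 2.1]{PS},
\[
\frac{|\xi|}{2\eps}|v-v_0|^2\le\xi\cdot(v-v_0)\le\eps|M||v-v_0|,
\]
so that $|v-v_0|\le2\eps^2|M|/|\xi|$. Therefore
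\[
\frac{\sup q+\inf q}2\ge\frac{q(-v)+q(v)}2=\frac12Mv\cdot v\ge\frac12Mv_0\cdot v_0-2\eps^3\frac{|M|^2}{|\xi|}.
\]
The mean of $q$ over $B_\eps$ is $\eps^2\tr M/(2n+4)$, and \eqref{cons1} follows from \eqref{testdpp}.
\end{proof}

\section{Flatness and bending for $p(x,t)$-equation}\label{sec:flat}

In this section $\gamma\in(0,1)$ is fixed. We start from a small perturbation result in the spirit of \cite{Sa,Wa}. Since $p$ is only Lipschitz continuous, we include the proof.

\begin{lemma}\label{lem:flat}
There are $\eta_0>0$ and $C$, depending on $\gamma$ and the data, with the following property. Let $u$ be a solution in $Q_r(X_0)$, $r\le1$, and suppose that
\begin{equation}\label{flat}
|u-l|\le\eta_0|q|r\quad\text{in }Q_r(X_0)
\end{equation}
for an affine function $l(x)$ with gradient $q\ne0$. Then $u\in C^{2,\gamma}(Q_{r/4}(X_0))$, and in this cylinder
\[
|Du-q|\le|q|/2,\qquad r|D^2u|+r^{1+\gamma}[u]_{2,\gamma}\le C|q|.
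\]
\end{lemma}

\begin{proof}
By scaling, let $X_0=0$ and $r=|q|=1$. We claim that there are $\tau\in(0,\frac12)$ and $h_0>0$ such that, if $L\le h_0$, $\frac12\le|Dl|\le2$ and $|u-l|\le h\le h_0$ in $Q_1$, then
\[
|u-l'|\le\tau^{1+\gamma}h\ \text{ in }Q_\tau,\qquad|Dl'-Dl|\le Ch
\]
for some affine $l'(x)$. Indeed, along any sequence with $h_0\to0$, the functions $(u-l)/h$ have a locally uniformly convergent subsequence by (R1). A test function $\phi$ for $(u-l)/h$ gives the test function $l+h\phi$ for $u$, whose gradient is $Dl+o(1)$. Hence the limit $v$ solves a uniformly parabolic equation with constant coefficients. As $|v|\le1$, we have $|Dv(0)|\le C$ and
\[
|v-v(0)-Dv(0)\cdot x|\le C\tau^2\le\tfrac12\tau^{1+\gamma}\quad\text{in }Q_\tau
\]
for a suitable $\tau$ independent of the sequence. This proves the claim.

We iterate the claim at each point of $Q_{1/2}$, starting from a fixed radius so small that the rescaled exponent has Lipschitz constant at most $h_0$. After rescaling, each step multiplies $h$ by $\tau^\gamma$, so the slopes stay within $C\eta_0$ of $q$. It follows that $\|Du-q\|_{C^\gamma(Q_{1/2})}\le C\eta_0\le\frac12$. Thus $u-l$ is a viscosity solution of a linear equation with the $C^\gamma$ coefficients $a(X,Du(X))$. It agrees with the classical solution having the same boundary values, and the Schauder estimates apply.
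\end{proof}

If \eqref{flat} holds for some $l$, we say that $u$ is \emph{flat} in $Q_r(X_0)$. The next lemma gives two criteria for flatness at scales where the oscillation is doubling.

\begin{lemma}\label{lem:dich}
For every $\Lambda>1$ there is $\eta\in(0,1)$, depending on $\Lambda$, $\gamma$ and the data, with the following property. Let $u$ be a bounded solution in $Q_{2\rho}(X_0)$, $\rho\le\eta$, such that
\begin{equation}\label{doubling}
0<\osc_{Q_{2\rho}(X_0)}u\le\Lambda\osc_{Q_\rho(X_0)}u .
\end{equation}
Then $u$ is flat in $Q_\rho(X_0)$ in each of the following cases.
\begin{enumerate}
\item[(a)] For some $\xi\in\R^n$ we have $u\le u(X_0)+\xi\cdot(x-x_0)+\eta|\xi|\rho$ in $Q_{2\rho}(X_0)$.
\item[(b)] There is no cylinder $K_{\eta\rho}(Z)\subset Q_\rho(X_0)$ in which $u$ is twice differentiable in $x$ and $\rho|D^2u|\ge\eta|Du|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that there are counterexamples $u_j$ with $\eta_j\to0$. We rescale them so that $X_0=0$, $\rho=1$, $u_j(0)=0$ and $\osc_{Q_1}u_j=1$. Along a subsequence the rescaled exponents tend to a constant. By (R1) and \eqref{doubling} we may also assume that $u_j\to v$ uniformly in $Q_{3/2}$, where $v$ is a solution with constant $p$ and $\osc_{Q_1}v=1$. It suffices to show that $v$ is an affine function of $x$ in $Q_1$. Its gradient is then nonzero, and $u_j$ is flat for large $j$.

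In case (a) we have $(1-\eta_j)|\xi_j|\le\osc_{Q_1}u_j=1$, so we may assume $\xi_j\to\xi$. Then $v\le\xi\cdot x$ with equality at the origin. The strong maximum principle gives $v=\xi\cdot x$.

In case (b), let $X$ be an interior point of $Q_1$ with $Dv(X)\ne0$. By (R2), $v$ satisfies \eqref{flat} with $\eta_0/2$ in some $Q_r(X)\subset Q_1$. Hence $u_j$ is flat there for large $j$, with the same affine function. By Lemma \ref{lem:flat}, $Du_j\to Dv$ and $D^2u_j\to D^2v$ uniformly in $Q_{r/4}(X)$. If $D^2v(X)\neq0$, this contradicts (b) for large $j$. Therefore $D^2v=0$, and so $v_t=0$, wherever $Dv\ne0$. Thus the continuous function $Dv$ is locally constant in $\{Dv\ne0\}$, and consequently constant in $Q_1$. The equation then shows that $v$ does not depend on $t$.
\end{proof}

To transport information forward in time we use a comparison function of Krylov--Safonov type, similar to the one used for Harnack's inequality in \cite{PR}. It is constructed in the Appendix.

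\begin{lemma}\label{lem:bump}
For every $\eta\in(0,1)$ there is $\psi\in C^4(\R^{n+1})$ with bounded derivatives such that $0\le\psi\le1$, $\psi$ tends to zero at infinity, $\psi>0$ in $\overline B_2\times[\eta^2,2]$, and
\[
A:D^2\psi-\psi_t\ge\psi\quad\text{outside }K_\eta(0)\text{ whenever }\lambda I\le A\le I.
\]
\end{lemma}

Since $\psi\ge0$ and $D^2\psi$ is bounded, we also have $|D\psi|^2\le C\psi$.

\section{Approximate comparison principle}\label{sec:comp}

We now compare a solution with an $\eps$-supersolution. The price is a shift of length $\eps^{1-\theta}$, where $\theta>0$ is arbitrary. Two settings are treated together. In the \emph{time-dependent case} $U=\Om_T$. In the \emph{stationary case} $U=\Om\times\R$, the exponent is constant, $L=0$ and $d(X)=d(x)$.

\begin{theorem}\label{thm:comp}
Let $\theta\in(0,\frac12)$ and $m\ge1$, and let $\eps$ be sufficiently small, depending only on $\theta$, $m$, $C_0$ and the data. Let $u$ be a solution and $w$ an $\eps$-supersolution in $U$. Put $v=u-\eps^mt$, and suppose that $|v|\le1$ and $|w|\le1$. Let $\K$ be a nonempty closed subset of $\{X\in U:d(X)\ge\eps^{1-\theta}\}$. In the stationary case, suppose also that $v$, $w$ and $\K$ are invariant under time translations.

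Then there are $X_0\in\K$ and $Y_0\in U$ such that
\[
Q_{\eps^{1-\theta}}(X_0)\not\subset\K,\qquad\|X_0-Y_0\|\le\eps^{1-\theta},\qquad\sup_{\K}(v-w)\le v(X_0)-w(Y_0).
\]
\end{theorem}

\begin{proof}
Set
\[
\vartheta=\frac\theta{32},\qquad\ell=\eps^{-\vartheta},\qquad\delta=\eps\ell^{30},\qquad\mu=\eps^m,
\]
so that $\ell\to\infty$ as $\eps\to0$, and $\eps^{1-\theta}=\delta\ell^2$. Fix an even integer $k$ with $\vartheta(k-2)\ge m+3$. Then
\begin{equation}\label{kchoice}
\delta^{-2}\ell^{2-k}\le\eps\mu .
\end{equation}
Let $\gamma=1-\vartheta$ and $\Lambda=2^{3k+1+1/\vartheta}$. Take $\eta$ from Lemma \ref{lem:dich}, and then $\psi$ from Lemma \ref{lem:bump}. The constants $c,C>0$ below may depend on these choices, but not on $\eps$.

\smallskip
\emph{Step 1: the weight.} We call a pair $(Z,\rho)\in\R^{n+1}\times[\delta\ell^2,\ell^{-1}]$ a \emph{source} if
\[
\rho|D^2u|\ge\eta|Du|
\]
at every point of $K_{\eta\rho}(Z)\cap U$ at which $u$ is twice differentiable in $x$. This holds in particular if $K_{\eta\rho}(Z)$ does not meet $U$. As the cylinders are open, the set of sources is closed. Define
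\[
\chi_{Z,\rho}(X)=\frac1\ell\Big(\frac\eps\rho\Big)^{\vartheta}\psi\Big(\frac{x-z}\rho,\frac{t-t_Z}{\rho^2}\Big),\qquad
\chi_0(X)=\frac{|x|^2}\ell+\Big(1-\frac tT\Big)\log\ell,
\]
where the last term is omitted in the stationary case. Our weight is
\[
\overline\chi=\chi_0+\max\Big\{\ell^{-3},\sup_{\text{sources}}\chi_{Z,\rho}\Big\}.
\]
It is continuous, satisfies $1\le e^{\overline\chi}\le2\ell$ in $U$, and is independent of $t$ in the stationary case. With $S(\tau)=(\tau/\delta^2)^k$, consider
\[
\Psi(X,Y)=v(X)-w(Y)-\Big(\frac{|x-y|}{\delta e^{\overline\chi(X)}}\Big)^k-S(t-s),\qquad X\in\K,\ Y\in U .
\]
We have $\sup\Psi\ge\sup_\K(v-w)\ge-2$. Wherever $\Psi\ge-3$,
\begin{equation}\label{close}
|x-y|\le4\delta\ell,\qquad|t-s|\le2\delta^2 .
\end{equation}
By upper semicontinuity, and by time invariance in the stationary case, $\Psi$ attains its maximum at some $(X_0,Y_0)$. This pair has the last two properties in the statement, and $d(Y_0)>2\eps$. We assume that $Q_{\delta\ell^2}(X_0)\subset\K$ and derive a contradiction.

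Choose a function $\chi_1$ that realizes the maximum in the definition of $\overline\chi(X_0)$. Either $\chi_1\equiv\ell^{-3}$, and then we put $R=\ell^{-1}$, or $\chi_1=\chi_{Z_1,R}$ for a source $(Z_1,R)$. Let $\chi=\chi_0+\chi_1$. In both cases $\chi_1(X_0)\ge\ell^{-3}$ and
\begin{equation}\label{chi}
\delta\ell^2\le R\le\ell^{-1},\qquad|D^i\partial_t^j\chi|\le C\ell^{-1}R^{-i-2j}\quad(1\le i+j\le4).
\end{equation}
Since $\chi\le\overline\chi$ with equality at $X_0$, the function
\begin{equation}\label{max}
v(X)-w(Y)-P(X,y)-S(t-s),\qquad P(X,y)=\Big(\frac{|x-y|}{\delta e^{\chi(X)}}\Big)^k,
\end{equation}
also attains its maximum over $\K\times U$ at $(X_0,Y_0)$.

\smallskip
\emph{Step 2: the gradient is not too small.} Let $h=|x_0-y_0|$ and $\tau=t_0-s_0$. Freezing one variable at a time in \eqref{max}, we get from the equation for $u$ and from \eqref{cons0} that
\begin{align}
\mu+S'(\tau)&\le C\big(|P_t|+|D_x^2P|\big)(X_0,y_0),\label{testu}\\
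S'(\tau+\eps^2)&\ge-C\sup_{y\in B_\eps(y_0)}|D^2_yP(X_0,y)|.\label{testw}
\end{align}
Suppose that $h\le\delta/\ell$. By \eqref{kchoice} and \eqref{chi}, both right-hand sides are then at most $C\eps\mu$ in absolute value. So $S'(\tau)\le-\mu/2$, which by \eqref{kchoice} forces $\tau\le-\delta^2/\ell\le-2\eps^2$. But then $S'(\tau+\eps^2)\le S'(\tau/2)\le-2^{-k}\mu$, contradicting \eqref{testw}. Hence
\begin{equation}\label{h}
\delta/\ell\le h\le4\delta\ell\le4R/\ell .
\end{equation}
Define
\[
e=\frac{x_0-y_0}h,\qquad g=\frac{kP(X_0,y_0)}h,\qquad\xi=D_xP(X_0,y_0)=g\big(e-hD\chi(X_0)\big).
\]
Then $g\ge\ell^{-3k}$ and $|\xi-ge|\le Cg\ell^{-2}$. Moreover, $P_t$ and the second spatial derivatives of $P$ are bounded by $Cg/h$ in $Q_{h/2}(X_0)\times B_\eps(y_0)$.

Put $\rho_1=h/\ell^2\ge\eps$. For $t\ge t_0-\rho_1^2$, the monotonicity of $S'$ and \eqref{testw} give
\[
S'(t-s_0)\ge S'(\tau+\eps^2-2\rho_1^2)\ge-C\frac gh-\frac C{\delta^2}\Big(\frac{\rho_1}\delta\Big)^{2k-2}\ge-C\frac gh .
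\]
In the last step we used $g/h\ge c(\delta\ell)^{-2}(h/(\delta\ell))^{k-2}$ and $h\le4\delta\ell$. Taking $Y=Y_0$ in \eqref{max}, we conclude that
\begin{equation}\label{touch}
u(X)\le u(X_0)+\xi\cdot(x-x_0)+C\frac gh\|X-X_0\|^2\quad\text{in }Q_{\rho_1}(X_0).
\end{equation}
In particular, $\osc_{Q_\eps(X_0)}u\ge g\eps/2\ge\frac12\ell^{-3k-1/\vartheta}$. On the other hand, the oscillation of $u$ is at most $3$ in any cylinder of radius at most $1$ contained in $U$. It follows that
\begin{equation}\label{scale}
\begin{gathered}
\text{if }\eps\ell\le\rho_0\le\min\{1,d(X_0)\},\\
\text{then \eqref{doubling} holds for some }\rho\in[\rho_0/\ell,\rho_0/2].
\end{gathered}
\end{equation}
Indeed, otherwise $3\ge\frac12\Lambda^{\lfloor\log_2\ell\rfloor}\ell^{-3k-1/\vartheta}\ge\ell/(2\Lambda)$, which is false for small $\eps$.

\smallskip
\emph{Step 3: flatness almost up to the scale $R$.} We show that $u$ is flat in $Q_r(X_0)$ for some $r$ with
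\begin{equation}\label{r}
\max\{R\ell^{-8},\eps\ell^{26}\}\le r\le R .
\end{equation}
Suppose first that $R<\delta\ell^4$, and apply \eqref{scale} with $\rho_0=\rho_1$. In $Q_{2\rho}(X_0)$ the last term of \eqref{touch} is at most $Cg\rho\ell^{-2}\le\eta|\xi|\rho$. By Lemma \ref{lem:dich}(a), $u$ is flat in $Q_\rho(X_0)$. Since $\rho\ge h\ell^{-3}\ge\delta\ell^{-4}$, we may take $r=\rho$.

Suppose next that $R\ge\delta\ell^4$. We say that a source $(Z,\rho)$ \emph{reaches} $X_0$ if $|x_0-z|\le2\rho$ and $\eta^2\rho^2\le t_0-t_Z\le2\rho^2$. For such a source
\[
\chi_1(X_0)\ge\chi_{Z,\rho}(X_0)\ge c\ell^{-1}(\eps/\rho)^\vartheta\ge c\ell^{-2}>\ell^{-3}.
\]
Then $\chi_1$ is not the constant, so $\chi_1\le\ell^{-1}(\eps/R)^\vartheta$, and hence $\rho\ge cR$. Thus no source with $\rho\le R/\ell$ reaches $X_0$.

This implies $d(X_0)\ge R/\ell$. Otherwise let $\rho=d(X_0)\in[\delta\ell^2,R/\ell]$. If $\rho=d(x_0)$, take a ball $B_\rho(z)$ outside $\Om$ with $|x_0-z|\le2\rho$, and put $t_Z=t_0-\rho^2$. If $\rho=\sqrt{t_0}$, take $Z=(x_0,-\rho^2)$. In both cases $K_{\eta\rho}(Z)$ misses $U$, and $(Z,\rho)$ is a source that reaches $X_0$.

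We may therefore apply \eqref{scale} with $\rho_0=R/\ell$, and obtain $\rho\in[R/\ell^2,R/\ell]$. Note that $\rho\ge\delta\ell^2$. A cylinder as in Lemma \ref{lem:dich}(b) would give a source $(Z,\rho)$ that reaches $X_0$. Hence there is none, $u$ is flat in $Q_\rho(X_0)$, and \eqref{r} holds with $r=\rho$.

By Lemma \ref{lem:flat} and \eqref{touch}, we now have $u\in C^{2,\gamma}(Q_{r/4}(X_0))$ and $Du(X_0)=\xi$. The matrix $N=D^2u(X_0)/g$ satisfies
\begin{equation}\label{N}
|N|\le C/r,\qquad|N|\le C/h,\qquad\text{and}\qquad[u]_{2,\gamma}\le Cgr^{-1-\gamma}.
\end{equation}
Here the second bound follows from the equation, because \eqref{touch} gives $N\le(C/h)I$ and $u_t(X_0)\ge-Cg/h$.

\smallskip
\emph{Step 4: a test function for $w$.} Let $\kappa\in(0,1)$ be a constant, to be fixed below, so small that $\kappa h|N|\le\frac12$. Put
\[
A=I+\kappa hN,\qquad\Theta(Y)=\big(x_0+A(y-y_0),\,t_0+s-s_0\big).
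\]
The map $\Theta$ takes $Q_{2\eps}(Y_0)$ into $Q_{3\eps}(X_0)$. Set $\phi(Y)=v(\Theta(Y))-P(\Theta(Y),y)$. By \eqref{max}, $w-\phi$ attains its minimum over $Q_{2\eps}(Y_0)$ at $Y_0$. We can write
\[
P(\Theta(Y),y)=\frac{gh}k\exp(kf(Y)),
\]
where
\[
f(Y)=\log|e+\kappa N(y-y_0)|-\chi(\Theta(Y))+\chi(X_0).
\]
In the following formulas, derivatives of $\phi$ and $f$ are taken at $Y_0$, and those of $u$ and $\chi$ at $X_0$. We have $Df=\kappa Ne-AD\chi$, and hence
\begin{equation}\label{jet}
\begin{split}
D\phi&=A\xi-ghDf=ge,\qquad\phi_t=u_t-\mu+gh\chi_t,\\
D^2\phi&=gANA+ghAD^2\chi A-gh\big(\kappa^2N(I-2e\otimes e)N+kDf\otimes Df\big).
\end{split}
\end{equation}
By \eqref{chi}, \eqref{h} and \eqref{N}, $|D^2\phi(Y_0)|\le Cg/r$. In $Q_{2\eps}(Y_0)$ we have $|D^i\partial_t^jf|\le Cr^{-i-2j}$ for $i+j\le4$, and so
\[
[\phi]_{2,\gamma}\le Cgr^{-1-\gamma}+Cgh\,\eps^{1-\gamma}r^{-3}.
\]
Let $a_0=a(Y_0,e)$. Since $\eps^\gamma=\eps\ell$, the inequalities \eqref{cons1}, \eqref{h} and \eqref{r} yield
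\begin{equation}\label{upper}
\mathcal E:=\frac{a_0:D^2\phi-\phi_t}{gh}\le\frac C{r^2}\Big(\frac{\eps\ell}h+\frac\eps r\Big)\le C\ell^{-10}R^{-2}.
\end{equation}

\smallskip
\emph{Step 5: the surplus.} It remains to bound $\mathcal E$ from below. We have
\[
ANA=N+2\kappa hN^2+\kappa^2h^2N^3\ge N+\kappa hN^2
\]
and $|AD^2\chi A-D^2\chi|\le Ch|N||D^2\chi|$. The equation gives $u_t=g\,a(X_0,\xi):N$. By \eqref{close} and \eqref{h}, the Euclidean distance from $X_0$ to $Y_0$ is at most $2h$, so that
\[
|a_0-a(X_0,\xi)|\le Ch(L+|D\chi|).
\]
Inserting these in \eqref{jet} and dropping $\mu$, we find
\begin{align*}
\mathcal E\ge{}&(\lambda\kappa-C\kappa^2)|N|^2-C\big(L+|D\chi|+h|D^2\chi|\big)|N|\\
&-C|D\chi|^2+a_0:D^2\chi-\chi_t,
\end{align*}
with $C$ independent of $\kappa$. We fix $\kappa\le\lambda/(2C)$. Since $h|D^2\chi|\le C\ell^{-2}R^{-1}$, Young's inequality gives
\[
\mathcal E\ge\mathcal E_0+\mathcal E_1-C\ell^{-4}R^{-2},
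\]
where
\begin{align*}
\mathcal E_0&=a_0:D^2\chi_0-\partial_t\chi_0-C|D\chi_0|^2-CL^2,\\
\mathcal E_1&=a_0:D^2\chi_1-\partial_t\chi_1-C|D\chi_1|^2+c|N|^2 .
\end{align*}
In the time-dependent case $-\partial_t\chi_0=T^{-1}\log\ell\ge CL^2$, and in the stationary case $L=0$. Thus $\mathcal E_0\ge2\lambda/\ell-C/\ell^2\ge\lambda/\ell$. For $\mathcal E_1$ there are three cases.

If $\chi_1$ is the constant, then $\mathcal E_1\ge0$. Since $R=\ell^{-1}$, we have $\mathcal E_0\ge\lambda\ell^{-3}R^{-2}$.

If $\chi_1=\chi_{Z_1,R}$ and $X_0\notin K_{\eta R}(Z_1)$, then Lemma \ref{lem:bump} and $|D\psi|^2\le C\psi$ give
\[
\mathcal E_1\ge(1-C/\ell)\chi_1(X_0)R^{-2}\ge\tfrac12\ell^{-3}R^{-2}.
\]

If $\chi_1=\chi_{Z_1,R}$ and $X_0\in K_{\eta R}(Z_1)$, then $|N|\ge\eta/(2R)$ by the definition of a source. Hence $\mathcal E_1\ge(c-C/\ell)R^{-2}$.

In every case $\mathcal E\ge(c\ell^{-3}-C\ell^{-4})R^{-2}$. This contradicts \eqref{upper} for small $\eps$.
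\end{proof}

\begin{remark}
The game enters Theorem \ref{thm:comp} only through Definition \ref{def:super}, and the assumption $p\ge2$ only through the value of $\lambda$. The theorem therefore holds whenever $\min p>1$, for any approximation that satisfies \eqref{cons0} and \eqref{cons1}.
\end{remark}

\section{Convergence rate for $p(x,t)$-game}\label{sec:par}

Theorem \ref{thm:comp} reduces the error estimate to a thin layer near the parabolic boundary, where barriers are enough. The first lemma is verified in the Appendix.

\begin{lemma}\label{lem:barrier}
Let $\sigma\in(0,1)$. There are $r_0\in(0,1)$ and $C$ such that for every $y\in\partial\Om$ and $\eps<r_0$ there is a smooth function $b$ on $\Om\cup\Gamma_\eps$ with
\[
|x-y|^\sigma\le b(x)\le C(|x-y|+\eps)^\sigma,
\]
which satisfies in $\Om\cap B_{r_0}(y)$ the inequalities
\[
\A_\eps^+b\le b-\eps^2,\qquad A:D^2b\le-2\quad\text{whenever }\lambda I\le A\le I.
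\]
\end{lemma}

\begin{lemma}\label{lem:bdry}
Let $\sigma\in(0,1)$ and $\eps<r_0$. If $F$ is $1$-Lipschitz and $|F|\le1$, then
\[
|u-F|\le Cd^\sigma\quad\text{and}\quad|u_\eps-F|\le C(d+\eps)^\sigma\quad\text{in }\Om_T.
\]
The same holds in $\Om$ for the stationary game and its $p$-harmonic limit.
\end{lemma}

\begin{proof}
Note that $|u|,|u_\eps|\le1$. Fix $X_1\in\Om_T$, and let $y\in\partial\Om$ be a point nearest to $x_1$. With $C_1=2r_0^{-\sigma}$, consider
\[
F(y,t_1)+C_1\big(b(x)+t_1-t\big),\qquad t\le t_1 .
\]
This function is at least $F$ where $|x-y|<r_0$, and at least $1$ elsewhere. In $(\Om\cap B_{r_0}(y))\times(0,t_1]$ it is a strict supersolution of both the equation and the DPP. Hence it lies above $u$ and $u_\eps$, and both are at most $F(X_1)+C(d(x_1)+\eps)^\sigma$ at $X_1$.

If $\rho=\sqrt{t_1}+\eps\le1$, then
\[
F(x_1,0)+\rho+\rho^{-1}\big(|x-x_1|^2+4n(t+\eps^2)\big)
\]
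is also a strict supersolution of both problems, and it is at least $F$ for $t\ge-\eps^2/2$. So $u$ and $u_\eps$ are at most $F(X_1)+C\rho$ at $X_1$.

The lower bounds are symmetric, and for $u$ we let $\eps\to0$. In the stationary case we use $F(y)\pm C_1b$.
\end{proof}

\begin{theorem}\label{thm:par}
Let $F:\R^{n+1}\to\R$ be uniformly continuous with modulus of continuity $\omega$. Let $u_\eps$ be the value of the $p(x,t)$-game with payoff $F$, and let $u$ be the solution of \eqref{pde} with boundary values $F$. Then for every $\sigma\in(0,1)$ there is $C$, depending only on $\sigma$ and the data, such that
\[
\sup_{\Om_T}|u_\eps-u|\le C\omega(\eps^\sigma)\qquad\text{for all }\eps\in(0,1).
\]
\end{theorem}

\begin{proof}
Suppose first that $F$ is Lipschitz continuous. We claim that
\begin{equation}\label{liprate}
\sup_{\Om_T}|u_\eps-u|\le C\eps^\sigma\operatorname{Lip}F .
\end{equation}
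Only the values of $F$ on a bounded set matter. After subtracting a constant, dividing by a multiple of $\operatorname{Lip}F$ and truncating, we may assume that $F$ is $1$-Lipschitz and $|F|\le\frac14$. We may also assume that $\eps$ is small.

Choose $\sigma'<1$ and $\theta\in(0,\frac12)$ with $(1-\theta)\sigma'\ge\sigma$, and let $w$ be the lower semicontinuous envelope of $u_\eps$. We apply Theorem \ref{thm:comp} with $m=1$ and $\K=\{d\ge\eps^{1-\theta}\}$. The resulting points satisfy $d(X_0),d(Y_0)\le3\eps^{1-\theta}$. By Lemma \ref{lem:bdry} with exponent $\sigma'$,
\[
\sup_\K(u-u_\eps)\le u(X_0)-w(Y_0)+\eps T\le|F(X_0)-F(Y_0)|+C\eps^\sigma\le C\eps^\sigma .
\]
Outside $\K$ the same bound follows directly from Lemma \ref{lem:bdry}. Replacing $F$ by $-F$, we obtain \eqref{liprate}.

For general $F$, let $F_\rho$ be a mollification at the scale $\rho=\eps^\sigma$. Then $|F-F_\rho|\le\omega(\rho)$ and $\operatorname{Lip}F_\rho\le C\omega(\rho)/\rho$. By the comparison principles, replacing $F$ by $F_\rho$ changes $u$ and $u_\eps$ by at most $\omega(\rho)$. The theorem now follows from \eqref{liprate}.
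\end{proof}

\section{Convergence rate for stationary $p$-game}\label{sec:ell}

In this section $p\ge2$ is constant, $u_\eps$ is the value of the stationary game, and $w$ is its lower semicontinuous envelope in $\Om$. The proof of Lemma \ref{lem:cons} shows that $w$ is an $\eps$-supersolution in $\Om\times\R$. Recall from \cite{JLM} that weak and viscosity sub- and supersolutions of the $p$-Laplace equation coincide.

\subsection{Continuous payoff}
To use Theorem \ref{thm:comp} we need a solution of the form $v(x)+\eps^mt$. The next lemma shows that $v$ can be taken close to the $p$-harmonic function.

\begin{lemma}\label{lem:stat}
Let $F$ be $1$-Lipschitz with $|F|\le\frac14$, and let $u\in C(\overline\Om)$ be $p$-harmonic with boundary values $F$. Let $\theta\in(0,\frac12)$, let $\eps$ be small, and let $K\subset\{x\in\Om:d(x)\ge\eps^{1-\theta}\}$ be nonempty and compact. Then there are $x_0\in K$ and $y_0\in\Om$ such that
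\[
B_{\eps^{1-\theta}}(x_0)\not\subset K,\qquad|x_0-y_0|\le\eps^{1-\theta},\qquad\sup_K(u-w)\le u(x_0)-w(y_0)+C\eps^2 .
\]
\end{lemma}

\begin{proof}
Let $m=6p$ and $\mu=\eps^m$. Let $v\in C(\overline\Om)$ be the viscosity solution of
\[
a(Dv):D^2v=\mu\ \text{ in }\Om,\qquad v=F\ \text{ on }\partial\Om .
\]
It exists by Perron's method, since the comparison principle holds when the right-hand side has a strict sign, see \cite{KMP}. Comparison with a paraboloid gives $|v|\le1$, and the barriers of Lemma \ref{lem:bdry} give $|v-F|\le Cd^{1/2}$. As $v+\mu t$ solves \eqref{pde}, the lemma follows from Theorem \ref{thm:comp} once we show that $|u-v|\le C\eps^2$.

Since $v$ is $p$-subharmonic, $v\le u$. For the other direction, let $\tau=\eps^{2(p-1)}$, and let $\hat u\in C(\overline\Om)$ be the weak solution of $\operatorname{div}(|D\hat u|^{p-2}D\hat u)=\tau$ with boundary values $F$. Testing the difference of the equations with $(u-\hat u-j)_+$, $j\ge0$, gives
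\[
c\int_{\{u-\hat u>j\}}|D(u-\hat u)|^p\,dx\le\tau\int_\Om(u-\hat u-j)_+\,dx .
\]
By Stampacchia's iteration, $0\le u-\hat u\le C\tau^{1/(p-1)}=C\eps^2$.

Now maximize $\hat u(x)-v(y)-\eps^{-16}|x-y|^4$ over $\overline\Om\times\overline\Om$. At a maximum point $|x-y|\le C\eps^4$, and the gradient $\xi$ of the penalization satisfies $|\xi|\le C\eps^{-4}$. Suppose that $x,y\in\Om$. The weak solution $\hat u$ is also a viscosity subsolution, and since $\tau>0$, it cannot be touched from above by a function whose first and second derivatives vanish. Hence $\xi\neq0$. The theorem on sums \cite{CIL} gives matrices $M\le M'$ with
\[
\tau\le(n+p)|\xi|^{p-2}a(\xi):M,\qquad a(\xi):M'\le\mu .
\]
Then $\eps^{2p-2}\le C\eps^{2p+8}$, which is impossible for small $\eps$. So $x$ or $y$ lies on $\partial\Om$, and the boundary estimates give $\sup(\hat u-v)\le u(x)-v(y)\le C\eps^2$.
\end{proof}

Using Lemma \ref{lem:stat} in place of Theorem \ref{thm:comp}, the proof of Theorem \ref{thm:par} gives the following.

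\begin{theorem}\label{thm:ellrough}
Let $F:\R^n\to\R$ have modulus of continuity $\omega$, and let $u$ be $p$-harmonic in $\Om$ with boundary values $F$. Then $\sup_\Om|u_\eps-u|\le C\omega(\eps^\sigma)$ for all $\sigma,\eps\in(0,1)$, where $C=C(n,p,\Om,\sigma)$.
\end{theorem}

\subsection{The optimal rate for smooth data}
To remove the loss in the exponent, we apply Lemma \ref{lem:stat} only where $|Du|$ is small, since the shift costs little there. In the rest of the domain we use an explicit subsolution. This requires two lemmas. The first says that the DPP is accurate to second order away from critical points.

\begin{lemma}\label{lem:second}
Let $g>0$. Suppose that $|D\phi(x)|\ge g/2$ and that $|D^j\phi|\le C_1gr^{1-j}$ in $B_{r/2}(x)$ for $1\le j\le4$. If $\eps/r$ is small enough, depending on $n$ and $C_1$, then
\[
\Big|\A_\eps\phi(x)-\phi(x)-\frac{\eps^2}2a(D\phi(x)):D^2\phi(x)\Big|\le Cg\frac{\eps^4}{r^3}.
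\]
\end{lemma}

\begin{proof}
By scaling, let $x=0$, $\phi(0)=0$ and $g=r=1$. Up to an error $C\eps^4$ we may replace $\phi$ by its cubic Taylor polynomial $\pi$. The mean of $\pi$ over $B_\eps$ is $\eps^2\Delta\phi(0)/(2n+4)$.

The function $\pi(tv)/t$ is smooth in $(t,v)\in\R\times\partial B_1$, and for $t=0$ it has a unique maximum point in $v$, which is nondegenerate. By the implicit function theorem, $H(t)=\max_{|v|=1}\pi(tv)/t$ is smooth near $t=0$, with uniform bounds, and $H'(0)=\frac12\Delta_\infty^N\phi(0)$. Since $\pi$ has no critical points in $B_\eps$,
\[
\sup_{B_\eps}\pi+\inf_{B_\eps}\pi=\eps\big(H(\eps)-H(-\eps)\big)=\eps^2\Delta_\infty^N\phi(0)+O(\eps^4).\qedhere
\]
\end{proof}

The second lemma is the $p$-harmonic form of the Stein--Weiss inequality \cite{SW}. Where $Du\ne0$, a $p$-harmonic function $u$ is smooth, and the linearized operator is
\[
\LL f=a(Du):D^2f+B\cdot Df,\qquad B_i=\partial_{\xi_i}a(Du):D^2u .
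\]

\begin{lemma}\label{lem:kato}
There is $q=q(n,p)\in(0,1)$ such that $\LL|Du|^q\ge0$ and $\LL u^2\ge2\lambda|Du|^2$ wherever $Du\neq0$.
\end{lemma}

\begin{proof}
Since $a$ is homogeneous of degree zero, $\LL u=0$, which gives the second inequality. Differentiating the equation gives $\LL u_{x_i}=0$. Let $M=D^2u$, and take an orthonormal basis with $e_n=Du/|Du|$ at the given point. Then
\[
\LL|Du|^q=q|Du|^{q-2}\Big(\sum_{i<n}aMe_i\cdot Me_i-(1-q)\,aMe_n\cdot Me_n\Big).
\]
The equation reads $(p-1)M_{nn}=-\sum_{i<n}M_{ii}$. Together with the symmetry of $M$, this gives $|Me_n|^2\le C\sum_{i<n}|Me_i|^2$. It remains to take $q$ close to $1$.
\end{proof}

\begin{theorem}\label{thm:ell}
Let $\gamma\in(0,1)$, and let $u\in C^{1,\gamma}(\R^n)$ be $p$-harmonic in $\Om$. Let $u_\eps$ be the value of the stationary game with a bounded Borel payoff $F$. Then
\[
\sup_\Om|u_\eps-u|\le\sup_{\Gamma_\eps}|F-u|+C\eps^{1+\nu}\|u\|_{C^{1,\gamma}(\R^n)}\qquad\text{for all }\eps\in(0,1),
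\]
where $\nu=\nu(n,p,\gamma)>0$ and $C=C(n,p,\gamma,\Om)$.
\end{theorem}

\begin{proof}
By the comparison principle we may take $F=u$. We may also assume that $\|u\|_{C^{1,\gamma}}=\frac14$ and that $\eps$ is small. By symmetry it is enough to estimate $E=\sup_\Om(u-u_\eps)=\sup_\Om(u-w)$, which we may assume to be positive. Set
\[
r_1=\eps^{\gamma/40},\qquad\kappa=r_1^\gamma,\qquad h=\eps r_1^{-10},\qquad\nu=\frac{(1-q)\gamma^2}{80},\qquad\tau=\eps^{1+\nu},
\]
and $\theta=\nu/2$. These choices give
\begin{equation}\label{param}
\eps^{1-\theta}\ll h\le r_1\le\kappa,\qquad\eps r_1\le\tau,\qquad h^{1+\gamma}\le\tau,\qquad\kappa\eps^{1-\theta}=\eps^{\nu/2}\tau\kappa^q .
\end{equation}

\emph{Step 1: the boundary layer.} We show that
\begin{equation}\label{layer}
u-w\le E/2+C\tau\quad\text{in }\{x\in\Om:d(x)\le2h\}.
\end{equation}
Let $y\in\partial\Om$, let $l$ be the first order Taylor polynomial of $u$ at $y$, and take $b$ from Lemma \ref{lem:barrier} with $\sigma=\frac12$. Put $\rho=Jh$, where $J$ is a large constant. By \eqref{Aplus}, the function
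\[
l-(2\rho)^{1+\gamma}-E\rho^{-1/2}b
\]
is a subsolution of the DPP in $\Om\cap B_\rho(y)$. It lies below $u_\eps$ in the $\eps$-strip around this set, because at each point of the strip either $u_\eps=u$ or $b\ge\rho^{1/2}$. By comparison,
\[
u-u_\eps\le C\rho^{1+\gamma}+CJ^{-1/2}E\quad\text{in }\Om\cap B_{3h}(y).
\]
Fixing $J$ and using \eqref{param}, we obtain \eqref{layer}.

Next let $G=\{x\in\Om:d(x)\ge h\}$ and
\[
\zeta=|Du|^q+\kappa u^2-r_1^6\log d .
\]
In $G$ the last two terms are at most $\kappa$ in absolute value. Let $x_1$ be a maximum point of $u+\tau\zeta-w$ in $G$. We claim that
\begin{equation}\label{claim}
(u-w)(x_1)\le\sup_{\{d\le2h\}}(u-w)+\tau .
\end{equation}
Since $\zeta$ is bounded in $G$, \eqref{layer} and \eqref{claim} give $E\le E/2+C\tau$, which proves the theorem. In proving \eqref{claim} we may assume that $d(x_1)>2h$.

\smallskip
\emph{Step 2: small gradient.} Suppose that $|Du(x_1)|\le\kappa$. Apply Lemma \ref{lem:stat} with $K=\{x\in G:|Du|\le3\kappa\}$. In $\overline B_{\eps^{1-\theta}}(x_0)$ the oscillation of $Du$ is at most $\kappa$, so $|Du|\le4\kappa$ there. By \eqref{param},
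\begin{equation}\label{small}
(u-w)(x_1)\le(u-w)(y_0)+5\kappa\eps^{1-\theta}=(u-w)(y_0)+5\eps^{\nu/2}\tau\kappa^q .
\end{equation}
If $d(y_0)\le2h$, this gives \eqref{claim}. Otherwise $B_{\eps^{1-\theta}}(x_0)\subset G$, so this ball contains a point where $|Du|>3\kappa$. Then $|Du(y_0)|\ge2\kappa$ and
\[
\zeta(y_0)-\zeta(x_1)\ge(2^q-1)\kappa^q-4\kappa\ge c\kappa^q .
\]
In view of \eqref{small}, this contradicts the choice of $x_1$.

\smallskip
\emph{Step 3: large gradient.} Finally we show that $g:=|Du(x_1)|>\kappa$ is impossible. Let $r=\min\{d(x_1),r_1\}\ge h$. In $B_r(x_1)$ we have $|Du-Du(x_1)|\le r^\gamma/4\le g/4$. The Schauder estimates, applied to the equation and its derivatives, give
\[
|D^ju|\le Cr^{1+\gamma-j}\le Cgr^{1-j}\quad\text{in }B_{r/2}(x_1),\qquad2\le j\le5 .
\]
In particular, $|B(x_1)|\le C(r/r_1)^\gamma/r$.

Let $B_{r_\Om}(z)$ be an exterior ball at a boundary point nearest to $x_1$, and put $d_1(x)=|x-z|-r_\Om$. Then $d\le d_1$ in $\Om$, with equality at $x_1$. At this point
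\[
\LL(-\log d_1)\ge\frac\lambda{d^2}-\frac{C(1+|B|)}d\ge\frac c{r^2}-\frac C{r_1^2}.
\]
For the last inequality, note that the first term dominates when $d/r_1$ is below a small constant, and that otherwise all the terms are $O(r_1^{-2})$. Define $\zeta_1$ like $\zeta$, with $d_1$ in place of $d$. By Lemma \ref{lem:kato},
\begin{equation}\label{Lzeta}
\LL\zeta_1(x_1)\ge2\lambda\kappa^3-Cr_1^4+cr_1^6r^{-2}\ge cr_1^6r^{-2}.
\end{equation}

Let $\phi=u+\tau\zeta_1$. Since $\zeta_1\le\zeta$ with equality at $x_1$, the function $w-\phi$ attains its minimum over $B_{2\eps}(x_1)$ at $x_1$. Hence $\A_\eps\phi(x_1)\le\phi(x_1)$ by \eqref{testdpp}. In $B_{r/2}(x_1)$ we have $|D^j\zeta_1|\le Cr^{-j}$ for $1\le j\le4$. Also $\tau/r\le\eps/h=r_1^{10}\ll g$. Therefore Lemma \ref{lem:second} applies to $\phi$. Expanding $a(D\phi):D^2\phi$ in $\tau$, we get at $x_1$
\[
\tau\LL\zeta_1-\frac{C\tau^2}{gr^3}\le a(D\phi):D^2\phi\le\frac{C\eps^2}{r^3}.
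\]
With \eqref{Lzeta} and \eqref{param}, this gives
\[
c\eps r_1^7\le c\tau r_1^6\le\frac{C\eps^2}{\kappa h}\le C\eps r_1^9,
\]
a contradiction for small $\eps$.
\end{proof}

\begin{corollary}\label{cor:smooth}
Let $\Om$ be a bounded $C^2$ domain and $F\in C^2(\R^n)$, and let $u$ be $p$-harmonic in $\Om$ with boundary values $F$. Then $\sup_\Om|u_\eps-u|\le C\eps$ for all $\eps\in(0,1)$.
\end{corollary}

\begin{proof}
By Lieberman's theorem \cite{Li}, $u\in C^{1,\gamma}(\overline\Om)$ for some $\gamma>0$. Extend $u$ to a function in $C^{1,\gamma}(\R^n)$. Then $|F-u|\le C\eps$ in $\Gamma_\eps$, and Theorem \ref{thm:ell} applies.
\end{proof}

\section{Optimality of the rates}\label{sec:opt}

In the following examples $p>2$ is constant, $T=1$, and $\eps$ is small.

\begin{example}
\emph{Theorems \ref{thm:par} and \ref{thm:ellrough} fail for $\sigma=1$.} Let $\Om=B_1\cap\{x_n>0\}$ and $F=|x|$. Put
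\[
\varrho=(|x|^2+\eps^2)^{1/2},\qquad v=\varrho-\kappa\,t\,x_n\log\varrho-3\eps .
\]
The function $\varrho$ is convex, $\Delta\varrho\ge1/\varrho$, and $\varrho$ varies by a bounded factor in each ball of radius $\eps$. Moreover $|D^2(x_n\log\varrho)|+|x_n\log\varrho|\le C/\varrho$. By \eqref{Aplus}, for a small constant $\kappa>0$,
\[
\T_\eps v-v\ge(c-C\kappa)\eps^2/\varrho\ge0\quad\text{in }\Om_T.
\]
At a point where the game can end, either $-\eps^2/2<t\le0$, or $x_n\le0$ and $\varrho\le1$, or $1\le\varrho\le1+2\eps$. In each case $v\le F$. Thus $u_\eps\ge\max\{v,0\}$. Keeping only the mean value term in \eqref{dpp}, we get $u_\eps(x,1)\ge c\eps\log(1/\eps)$ for $x\in\Om$ close to the origin. Since $u(x,1)\to0$ as $x\to0$,
\[
\sup_{\Om_T}|u_\eps-u|\ge c\eps\log(1/\eps).
\]
For the stationary game, replace $t$ by $1$ in the definition of $v$.
\end{example}

\begin{example}
\emph{In the time-dependent game, critical points alone cause an error of order $\eps$.} Let $\Om=B_1$ and
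\[
F=u=x_1^2+\frac{2(p-1)}{n+p}\,t,
\]
which is a solution in all of $\R^{n+1}$. Define $\T_\eps^+$ like $\T_\eps$, with $\A^+_\eps$ in place of $\A_\eps$. A direct computation gives
\[
\T_\eps^+u=u,\qquad\T_\eps u=u-\frac\alpha2(\eps-|x_1|)_+^2 .
\]
For a large constant $J$, let
\[
f=|x_1|+J\eps\mathbf 1_{\{|x_1|\ge\eps/2\}},\qquad\zeta=|x|^2-t+J\Big(f-\frac{x_1^2}2\Big).
\]
Then $\A_\eps^+f\le f$ where $|x_1|\ge\eps/2$. Indeed, the term $|x_1|$ contributes nothing if $|x_1|\ge\eps$. If $\eps/2\le|x_1|<\eps$, it contributes at most $\eps$, while the mean of the second term contributes at most $-cJ\eps$. Hence, where $|x_1|\ge\eps/2$,
\[
\T_\eps^+\zeta-\zeta\le\tfrac12(3-J\lambda)\eps^2\le0,
\]
and $u+\kappa\eps\zeta$ is a supersolution of the DPP there for every $\kappa>0$. Where $|x_1|<\eps/2$, we have
\[
\T_\eps(u+\kappa\eps\zeta)-(u+\kappa\eps\zeta)\le-\alpha\eps^2/8+C\kappa\eps^2\le0
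\]
if $\kappa$ is a small constant. Since $\zeta\ge0$ wherever the game can end, comparison gives $u_\eps(0,1)\le u(0,1)-\kappa\eps$. In particular, Theorem \ref{thm:ell} has no parabolic counterpart.
\end{example}

\begin{example}
\emph{Corollary \ref{cor:smooth} is sharp.} Let $\Om=B_1$ and $F=|x|^2-1$. Then $u=0$ and $u_\eps\ge0$. For $x$ close to $\partial\Om$, the mean value term of the DPP gives $u_\eps(x)\ge c\eps$.
\end{example}

\section*{Appendix}

\begin{proof}[Proof of Lemma \ref{lem:bump}]
For $t>0$ put
\[
z=\frac{\eta^2|x|^2}{5t},\qquad f=t^{-N}(1-z)_+^5 .
\]
We have $z_t=-z/t$, $|Dz|^2=4\eta^2z/(5t)$ and $D^2z=2\eta^2I/(5t)$. Therefore, if $z<1$ and $\lambda I\le A\le I$,
\[
A:D^2f-f_t\ge t^{-N-1}(1-z)^3\big[N(1-z)^2-(2n+5)(1-z)+16\lambda\eta^2z\big].
\]
The bracket is positive for $z$ close to $1$, whatever $N\ge0$ is, and it is positive for the remaining $z$ if $N$ is large.

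Let $\varphi(t)$ be a smooth nondecreasing function that equals $0$ for $t\le\eta^4/12$ and $1$ for $t\ge\eta^4/6$. Set $\psi=c\,\varphi(t)e^{-t}f$, extended by zero to $t\le0$, with $c>0$ so small that $\psi\le1$. The part of the support of $\psi$ where $t\le\eta^4/6$ is contained in $K_\eta(0)$, and for $t>\eta^4/6$ we have $A:D^2\psi-\psi_t\ge\psi$. Finally, $z\le\frac45$ in $\overline B_2\times[\eta^2,2]$, so $\psi$ is positive there. The remaining properties are immediate.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:barrier}]
Let $B_{r_\Om}(z)$ be an exterior ball at $y$. For a large constant $J$, put
\[
h(x)=|x-z|-r_\Om+3\eps,\qquad b=Jh^\sigma+(|x-y|^2+\eps^2)^{\sigma/2}.
\]
In $\Om\cup\Gamma_\eps$ we have $2\eps\le h\le|x-y|+3\eps$, which gives the bounds for $b$.

Let $x\in\Om$, $e=(x-z)/|x-z|$ and $|x'-x|\le\eps$. Then $h(x')$ is comparable to $h(x)$, and $|Dh(x')-e|\le C\eps\le Ch(x)$. Hence
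\[
D^2b(x')\le h(x)^{\sigma-2}\big[-cJ\,e\otimes e+C(1+Jh(x))I\big],
\]
with $c$ and $C$ independent of $J$. Take $r_0=1/(4J)$, so that $Jh\le1$ in $\Om\cap B_{r_0}(y)$. There we get $A:D^2b\le h^{\sigma-2}(C-c\lambda J)$. Since $\beta\fint_{B_\eps}(e\cdot v)^2\,dv\ge\lambda\eps^2$, Taylor's formula also gives
\[
\A_\eps^+b-b\le\frac{\eps^2}2h^{\sigma-2}(C-c\lambda J).
\]
As $h\le1$, both inequalities of the lemma follow for large $J$.
\end{proof}

\end{document}
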